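\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact threshold and critical behavior of self-bound states\\ of quasi-one-dimensional dipolar Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical fermionic dipoles aligned along a tight waveguide are expected to form self-bound states once two of them bind. We prove that, for particles in the lowest transverse mode, this is the exact threshold: no cluster of any size is bound at or below the two-body critical coupling, and clusters of all sizes are bound above it. We then derive from the microscopic Hamiltonian a closed expression for the ground-state energy, whose relative error vanishes at threshold uniformly in the particle number. Small clusters have the energies of bosons with a contact attraction. Large clusters saturate at the density $(\sqrt3/\pi)\kappa\ln(1/\kappa l_\perp)$, where $1/\kappa$ is the size of the dimer and $l_\perp$ the transverse oscillator length. This determines the phase diagram near the critical point.
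\end{abstract}

\maketitle

\section{Introduction}

In one dimension (1D), identical fermions with a zero-range odd-wave interaction are dual to bosons with a contact interaction~\cite{Cheon99,Granger04}. If two such particles bind with energy $E_B$, then $N$ of them bind with energy $E_BN(N^2-1)/6$~\cite{McGuire64}, and the system collapses as $N\to\infty$. The fate of a large cluster therefore depends on the range of the force, however weakly the dimer is bound.

Deuretzbacher \emph{et al.}~\cite{Deuretzbacher13} applied this duality to quasi-1D fermions with an attractive dipolar interaction. They concluded that self-bound states exist when the dipolar length $l_{\rm dd}$ exceeds the two-body threshold $l_{\rm crit}\approx1.44\,l_\perp$, and they sketched a phase diagram by interpolating between the zero-range limit and Hartree--Fock theory. A recent extension to nonzero temperature also uses Hartree--Fock theory~\cite{Gao25}. Two questions remained open. First, neither a low-density expansion nor a variational calculation can exclude dense bound states below $l_{\rm crit}$. Such Borromean states occur for bosons in three dimensions~\cite{Richard03} and for identical fermions in two~\cite{Volosniev13}. Second, the equilibrium density near threshold was expressed in Ref.~\cite{Deuretzbacher13} through an undetermined exponent.

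The closest work on the second question concerns bosons. Following Bulgac~\cite{Bulgac02}, Pricoupenko and Petrov~\cite{Pricoupenko18} balanced a weak attraction between 1D bosonic dimers against an effective three-body repulsion. Their mean-field argument gives a logarithmic law for the saturation density and a logarithmic crossover size. As they point out, it does not decide whether the resulting liquid is the ground state or is only metastable with respect to denser clusters~\cite{Sekino18}. Three-body repulsion generated by pair forces, and the liquids it supports, were studied further in Refs.~\cite{Valiente19,Morera21}, and stabilization of 1D fermions by an effective range in Ref.~\cite{Pan18}. Rigorous derivations of the associated cubic-quintic functional treat bosons with an explicit three-body potential that is scaled with $N$~\cite{Nguyen22,Nguyen26}.

In this article we answer both questions for the dipolar pair potential itself. We first show that the threshold equals $l_{\rm crit}$ for every $N$. The reason is a convexity property of the two-body threshold solution, which makes the critical Hamiltonian a sum of positive terms. We then obtain the energy near threshold for all $N$ at once, from matching upper and lower bounds. The bulk limit has the form anticipated for bosons in Ref.~\cite{Pricoupenko18}; here it is proved, and is shown to describe the true ground state. We use three established tools: the action of the Laplacian on pair-product functions~\cite{Calogero73}, the vector-field method for many-particle Hardy inequalities~\cite{Hoffmann08,Lundholm15}, and the trading of kinetic energy for a soft potential, due to Dyson and to Lieb and Yngvason~\cite{Dyson57,Lieb01}.

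\section{Effective 1D interaction}

The particles have mass $m$ and occupy the ground state of a transverse trap of frequency $\omega_\perp$. In units with $\hbar=m=l_\perp=1$, where $l_\perp=\sqrt{\hbar/m\omega_\perp}$, the Hamiltonian of Ref.~\cite{Deuretzbacher13} is
\begin{equation}\label{H}
H=-\frac12\sum_{i=1}^N\partial_i^2-\lambda\sum_{i<j}v(|z_i-z_j|),\qquad
v(r)=\int_0^\infty dt\,t^2e^{-t^2/2-tr},
\end{equation}
with $\partial_i=\partial/\partial z_i$ and $\lambda=l_{\rm dd}/l_\perp$. The function $v$ is positive and bounded, and $v\simeq2/r^3$ at large $r$.

An antisymmetric wave function is determined by its values for $z_1<\dots<z_N$ and vanishes on the boundary of this region. We remove the center of mass and use the gaps $r_i=z_{i+1}-z_i>0$ as variables. Then $\partial_i=\partial/\partial r_{i-1}-\partial/\partial r_i$, where terms that refer to nonexistent gaps are omitted, here and below. We write $\nabla=(\partial_1,\dots,\partial_N)$, denote the bottom of the spectrum by $E_N$, and set $E_1=0$. Angular brackets are expectation values in a real normalized state $\psi$. It suffices to prove our inequalities for smooth $\psi$ with compact support in the region $r_i>0$. They extend to all states of finite kinetic energy by Hardy's inequality, because no quantity below is more singular than $\sum_ir_i^{-2}$. The letter $C$ denotes positive constants that do not depend on $N$, $\lambda$ or $\psi$; subscripts show any further dependence.

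We need one property of the shape of $v$. Let $\mu_j=\int_0^\infty dt\,t^je^{-t^2/2-tr}$, so that $v=\mu_2$, $v'=-\mu_3$ and $v''=\mu_4$. Integration by parts gives $\mu_{j+1}+r\mu_j=j\mu_{j-1}$. Eliminating $r$ between the cases $j=3$ and $j=4$, we find $3vv''-4v'^2=\mu_4^2-\mu_3\mu_5$, which is negative by the Cauchy--Schwarz inequality. In particular $2vv''<3v'^2$, that is,
\begin{equation}\label{shape}
(v^{-1/2})''>0 .
\end{equation}

\section{Two-body problem}

The relative motion of two fermions is governed by $-d^2/dr^2-\lambda v$ on $r>0$, with a node at the origin. By the Birman--Schwinger principle~\cite{Reed78}, $E_2<0$ if and only if $\lambda>\lambda_c$, where $1/\lambda_c$ is the largest eigenvalue of the trace-class kernel $\sqrt{v(r)}\min(r,r')\sqrt{v(r')}$. The numerical value $\lambda_c\approx1.44$~\cite{Deuretzbacher13} is not needed in our proofs. The corresponding eigenfunction is $\sqrt v f$, where $f>0$ for $r>0$ and
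\begin{equation}
f(r)=\lambda_c\int_0^\infty dr'\min(r,r')\,v(r')f(r').
\end{equation}
Thus $f(0)=0$, $f'=\lambda_c\int_r^\infty vf>0$ and $f''=-\lambda_cvf$. Since $f$ is increasing and concave, $\min(r,r')f(r')\le r'f(r)$. Using this for $r'>M$, with $M$ so large that $\lambda_c\int_M^\infty r'v\,dr'<1/2$, shows that $f$ is bounded. We normalize it by $f(\infty)=1$, so that $f'\simeq\lambda_c/r^2$ at large $r$. The function $w=f'/f$ is decreasing and obeys
\begin{equation}\label{w}
rw(r)\le1,\qquad C^{-1}\le r(1+r)w(r)\le C,\qquad \int_0^\infty 2wf^2\,dr=1 .
\end{equation}

The key fact is that $u=1/w$ is convex. To see this, put $q=(\lambda_cv)^{-1/2}$ and $y=u/q$. The equation for $f$ becomes $u'=1+y^2$. The function $P=qy'=1+y^2-q'y$ then satisfies
\begin{equation}
P'=\frac{2y-q'}{q}\,P-q''y,\qquad P(0)=1 .
\end{equation}
By Eq.~(\ref{shape}), the last term is negative for $r>0$. If $P$ vanished at some point, it would therefore be negative at all larger $r$, and $y$ would be bounded. This would give $u\le Cr$, or $f'/f\ge1/(Cr)$, which is impossible because $f$ is bounded. Hence $P>0$ everywhere.

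On any interval $[0,M]$ it follows that $u''=2yP/q\ge r/C_M$, while $u\le C_Mr$. Consequently
\begin{equation}\label{W}
W(a,b)\equiv w(a)w(b)-[w(a)+w(b)]\,w(a+b)
=\frac{\int_0^adx\int_0^bdx'\,u''(x+x')}{u(a)u(b)u(a+b)}\ge\frac1{C_M}
\qquad(a+b\le M).
\end{equation}
In particular, $W$ is positive for all $a,b>0$.

\section{Threshold for self-binding}

Let $H_c$ be the Hamiltonian at $\lambda=\lambda_c$. Define $\Psi=\prod_{i<j}f(z_j-z_i)$ and $A=\nabla\ln\Psi$. Collecting the terms that belong to pairs and to triples gives
\begin{equation}
\tfrac12\left(\nabla\cdot A+|A|^2\right)=-\lambda_c\sum_{i<j}v(z_j-z_i)-\mathcal W,\qquad
\mathcal W=\sum_{i<j<l}W(z_j-z_i,z_l-z_j).
\end{equation}
An integration by parts then yields the exact identity
\begin{equation}\label{identity}
\langle H_c\rangle=\frac12\int|(\nabla-A)\psi|^2+\langle\mathcal W\rangle .
\end{equation}
For $N\ge3$ the right side is strictly positive by Eq.~(\ref{W}). For $N=2$ it could vanish only if $\psi\propto f$, which is not normalizable. Since $H\ge H_c$ for $\lambda\le\lambda_c$, no normalizable state has negative or zero energy at these couplings.

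For $\lambda>\lambda_c$, take a product of a $j$-body state of $r_1,\dots,r_{j-1}$, the dimer state of $r_j$, and an $(N-j)$-body state of the remaining gaps. Kinetic terms that mix different factors have zero expectation value, because $\int\chi\,\partial\chi=0$ for each real factor $\chi$. The interactions not counted within the factors are attractive. Therefore
\begin{equation}\label{glue}
E_N\le E_j+E_{N-j}+E_2\qquad(1\le j<N).
\end{equation}
By the Hunziker--van Winter--Zhislin theorem~\cite{Reed78}, the continuum begins at $\min_j(E_j+E_{N-j})$. So $E_N$ is an eigenvalue, and every breakup costs at least $E_B=-E_2$. We have proved our first result:
\begin{equation}\label{threshold}
\text{for every $N\ge2$, an $N$-body bound state exists if and only if } l_{\rm dd}>l_{\rm crit}.
\end{equation}
The proof applies to any positive $v\in C^2[0,\infty)$ that satisfies $\int_0^\infty rv\,dr<\infty$ and Eq.~(\ref{shape}). Gaussian and exponential wells are examples.

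\section{Clusters near threshold}

For $\lambda$ slightly above $\lambda_c$ we define
\begin{equation}\label{scales}
I=\int_0^\infty vf^2dr,\qquad \kappa=(\lambda-\lambda_c)I,\qquad \Lambda=\ln\frac1\kappa,\qquad
N_*^2=\frac{\sqrt3}{\pi}\Lambda,\qquad n_0=\kappa N_*^2 .
\end{equation}
The symbol $o(1)$ will denote a quantity that tends to zero as $\kappa\to0$, \emph{uniformly in $N$}, in the particle labels and in the state. Our second result is that, for all $N\ge2$,
\begin{equation}\label{main}
E_N=-\frac{\kappa n_0}{2}\left[N-\frac{\tanh(N/N_*)}{\tanh(1/N_*)}\right][1+o(1)] .
\end{equation}
The case $N=2$ gives $E_B=\kappa^2[1+o(1)]$, which identifies $1/\kappa$ as the size of the dimer. For $N\ll N_*$, Eq.~(\ref{main}) reduces to McGuire's energy $-\kappa^2N(N^2-1)/6$. For $N\gg N_*$ the energy is extensive.

To prove Eq.~(\ref{main}), we compare $E_N$ with the minimum $\mathcal E_N$ of
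\begin{equation}\label{F}
\mathcal F(\rho)=\frac18\sum_{i=1}^N(\rho_i-\rho_{i-1})^2+\sum_{i=1}^{N-1}\left(\frac\beta2\rho_i^2-\kappa\rho_i\right),\qquad
\beta=\sinh^2\frac1{N_*}=\frac{\pi[1+o(1)]}{\sqrt3\,\Lambda},
\end{equation}
where $\rho_0=\rho_N=0$. This is a discrete cubic-quintic functional, with the density $\rho_i$ regarded as a function of the particle label. Its minimizer satisfies $\frac14(2\rho_i-\rho_{i-1}-\rho_{i+1})=\kappa-\beta\rho_i$ and is the concave sequence
\begin{equation}\label{profile}
\rho_i^*=\frac\kappa\beta\left[1-\frac{\cosh[(2i-N)/N_*]}{\cosh(N/N_*)}\right].
\end{equation}
At the minimum the quadratic part of $\mathcal F$ equals $|\mathcal E_N|$, and
\begin{equation}
\mathcal E_N=-\frac\kappa2\sum_i\rho_i^*=-\frac{\kappa^2}{2\beta}\left[N-\frac{\tanh(N/N_*)}{\tanh(1/N_*)}\right].
\end{equation}
We must therefore show that $E_N/\mathcal E_N=1+o(1)$. Errors of order $o(N\kappa^2)$ are harmless, since the choice $\rho_1=\dots=\rho_{N-1}=\kappa$ shows that $|\mathcal E_N|\ge N\kappa^2/3$ for small $\beta$.

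Both bounds use a second form of the energy, in which only neighboring particles are correlated. Put $J=\prod_if(r_i)$, $\psi=J\phi$ and $w_i=w(r_i)$. Since $\nabla^2J/2J=-\lambda_c\sum_iv(r_i)-\sum_iw_iw_{i+1}$, we have
\begin{equation}\label{Q}
\langle H_c\rangle=Q-\lambda_c\langle V_{\rm far}\rangle,\qquad
Q=\frac12\int J^2|\nabla\phi|^2+\sum_i\langle w_iw_{i+1}\rangle,\qquad
V_{\rm far}=\sum_{j\ge i+2}v(z_j-z_i).
\end{equation}

We also need coordinates for three consecutive particles $i,i+1,i+2$. Let $\bar z$ be their center of mass and $s_i=r_i+r_{i+1}$ their extent. Let $\xi^{(i)}\in\mathbb R^N$ have components $z_j-\bar z$ for these three particles and zero for the others. The hyperradius $R_i=|\xi^{(i)}|$ satisfies
\begin{equation}
s_i/\sqrt2\le R_i\le s_i,\qquad \nabla R_i=\xi^{(i)}/R_i,\qquad \nabla\cdot\xi^{(i)}=2 .
\end{equation}
In polar coordinates $dr_i\,dr_{i+1}=\sqrt3\,R_i\,dR_i\,d\varphi$, where $\varphi$ covers an interval of length $\pi/3$. The three components of $\xi^{(i)}$ increase with $j$ and sum to zero. Hence
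\begin{equation}\label{signs}
\xi^{(i)}\cdot\xi^{(i+2)}\le0,\qquad\text{and}\qquad p\cdot\xi^{(i)}\le0\ \text{ whenever }p_i\ge p_{i+1}\ge p_{i+2}.
\end{equation}

\section{Variational upper bound}

Let $\rho$ be any concave sequence with $\rho_0=\rho_N=0$ and $0<\rho_i\le Cn_0$ otherwise. We use the trial state
\begin{equation}\label{trial}
\psi\propto J\,e^{-\sum_i\rho_ir_i/2}\prod_{i=1}^{N-2}\eta(R_i),\qquad
\eta(R)=\min\left\{1,\frac{\ln(1+R)}{\ln(1+\ell)}\right\},\qquad \ell=\frac1{\kappa\Lambda^2}.
\end{equation}
Note that $n_0\ell=o(1)$ and $\ln(1+\ell)=\Lambda[1+o(1)]$. The exponential contributes the nonincreasing vector $p_i=(\rho_i-\rho_{i-1})/2$ to $\nabla\ln\phi$. We drop the attraction $-\lambda V_{\rm far}$ and the cross terms that are nonpositive by Eq.~(\ref{signs}). With $\eta_i=\eta(R_i)$, Eq.~(\ref{Q}) gives
\begin{equation}\label{up1}
\langle H\rangle\le\frac12|p|^2+\sum_i\left\langle\frac{\eta_i'^2}{2\eta_i^2}+\frac{\eta_i'\eta_{i+1}'}{\eta_i\eta_{i+1}}+w_iw_{i+1}-\frac\kappa Iv(r_i)\right\rangle .
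\end{equation}

Consider the distribution of at most three consecutive gaps, with all other gaps fixed. It is proportional to $\prod_jf(r_j)^2e^{-\rho_jr_j}$ times the factors $\eta^2$ that involve the chosen gaps. These factors equal one when all chosen gaps exceed $2\ell$. The normalization integral is therefore at least
\begin{equation}
\prod_j\frac{f(2\ell)^2e^{-2\rho_j\ell}}{\rho_j}=[1-o(1)]\prod_j\frac1{\rho_j}.
\end{equation}
So the joint density of the chosen gaps is at most $[1+o(1)]\prod_j\rho_jf(r_j)^2e^{-\rho_jr_j}$ times the factors $\eta^2$ that involve only these gaps. Using $f,\eta\le1$ and Eq.~(\ref{w}), we obtain
\begin{align}
\langle\eta_i'^2/\eta_i^2\rangle&\le[1+o(1)]\,\rho_i\rho_{i+1}\frac{\pi}{\sqrt3}\int_0^\ell\eta'^2R\,dR\le[1+o(1)]\,\beta\rho_i\rho_{i+1},\\
\langle\eta_i'\eta_{i+1}'/\eta_i\eta_{i+1}\rangle&\le\frac{Cn_0\rho_i\rho_{i+1}}{\Lambda^2}\int_{[0,2\ell]^3}\frac{da\,db\,dc}{(a+b)(b+c)}\le\frac{Cn_0\ell}{\Lambda^2}\rho_i\rho_{i+1},\\
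\langle w_iw_{i+1}\rangle&\le\frac{C\rho_i\rho_{i+1}}{\Lambda^2}\int_0^\infty\!\!\int_0^\infty\frac{\ln^2(1+a+b)\,da\,db}{(1+a)^2(1+b)^2}\le\frac{C}{\Lambda^2}\rho_i\rho_{i+1}.
\end{align}
The same bound on the density shows that the gaps adjacent to $r_i$ exceed $2\ell$ with probability $1-o(1)$. When they do, the conditional density of $r_i$ is at least $\rho_if(r_i)^2e^{-\rho_ir_i}$. Hence $\langle v(r_i)\rangle\ge[1-o(1)]I\rho_i$. Since $\sum_i\rho_i\rho_{i+1}\le\sum_i\rho_i^2$, the trial state satisfies
\begin{equation}\label{upper}
\langle H\rangle\le\mathcal F(\rho)+o(1)\sum_i(\beta\rho_i^2+\kappa\rho_i),\qquad \langle r_i\rangle\le\frac{1+o(1)}{\rho_i}.
\end{equation}
The choice $\rho=\rho^*$ gives $E_N\le[1-o(1)]\,\mathcal E_N$.

\section{Lower bound}

For an arbitrary state we use two measures of the local density. One is based on close pairs and the other on $k$ consecutive gaps, where $k\ge4$ is a fixed integer:
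\begin{equation}
n_i=2\langle w_i\rangle,\qquad \nu_i=\frac{k-1}{z_{i+k}-z_i}\quad(1\le i\le N-k).
\end{equation}
We set $\nu_i=0$ for $i>N-k$, and write $D=\sum_i\langle\nu_i^2\rangle$ and $\alpha=(k-2)/(k-1)$. In the Appendix we prove that, for every state and every sequence $p_1\ge\dots\ge p_N$,
\begin{align}
\langle H\rangle&\ge[1-o(1)]\langle H_c\rangle-[1+o(1)]\,\kappa\sum_in_i,\label{I1}\\
\sum_i(n_i-\langle\nu_i\rangle)^2&\le C_k\langle H_c\rangle,\label{I2}\\
[1+o(1)]\langle H_c\rangle&\ge\frac12\sum_i(p_i-p_{i+1})n_i-\frac12|p|^2+[\alpha-o(1)]\frac\beta2D-o(1)N\kappa^2 .\label{I3}
\end{align}
Here the terms $o(1)$ depend only on $\kappa$ and $k$. The first inequality reduces the excess attraction to a contact term. The second says that the two densities nearly agree. The third extracts a three-body repulsion from the critical Hamiltonian.

Equation~(\ref{I2}) implies $\sum_in_i^2\le(1+\beta^{1/2})D+C_k\beta^{-1/2}\langle H_c\rangle$. We may therefore replace $D$ by $\sum_in_i^2$ in Eq.~(\ref{I3}). Combining the result with Eq.~(\ref{I1}) gives
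\begin{equation}
[1+o(1)]\langle H\rangle\ge\sum_i\left[\frac{p_i-p_{i+1}}2-t\kappa\right]n_i-\frac12|p|^2+\frac{\alpha'\beta}2\sum_in_i^2-o(1)N\kappa^2,
\end{equation}
with numbers $t=1+o(1)$ and $\alpha'=\alpha-o(1)<1$ that do not depend on $p$. We choose $p_i=t(\rho_i^*-\rho_{i-1}^*)/2$, for which the square bracket in the sum equals $-t\beta\rho_i^*$. Completing the square yields
\begin{equation}\label{lower}
[1+o(1)]\langle H\rangle\ge\frac{t^2}{\alpha'}\mathcal E_N+\frac{\alpha'\beta}2\sum_i\left(n_i-\frac{t\rho_i^*}{\alpha'}\right)^2-o(1)N\kappa^2 .
\end{equation}
Thus $E_N/\mathcal E_N\le1/\alpha+o(1)$ for each $k$. Since $\alpha\to1$ as $k\to\infty$, this proves Eq.~(\ref{main}). Keeping the square in Eq.~(\ref{lower}) and taking the same limits, we also find that in the ground state
\begin{equation}\label{contact}
\beta\sum_i(n_i-\rho_i^*)^2=o(1)\,|\mathcal E_N| .
\end{equation}

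\section{Phase diagram}

The limit of $E_N/N$ as $N\to\infty$ exists, because $E_N$ is subadditive by Eq.~(\ref{glue}). Since Eq.~(\ref{main}) is uniform in $N$, we may take this limit before approaching the threshold. With units restored,
\begin{equation}\label{bulk}
\lim_{N\to\infty}\frac{E_N}N=-\frac{\sqrt3}{4\pi}\,E_B\ln\frac{\hbar\omega_\perp}{E_B}\;[1+o(1)] .
\end{equation}

Next we show that $n_0$ is the density of the liquid. In the ground state, Eq.~(\ref{contact}) gives $\sum_i(n_i-\rho_i^*)^2=o(Nn_0^2)$. Equation~(\ref{I1}) and $\langle H\rangle<0$ then give $\langle H_c\rangle\le CN\kappa n_0=o(Nn_0^2)$. By Eq.~(\ref{I2}),
\begin{equation}\label{density}
\frac1N\sum_i(\langle\nu_i\rangle-\rho_i^*)^2=o(n_0^2).
\end{equation}
For $N\gtrsim N_*$, Eq.~(\ref{profile}) is therefore the density profile of the cluster, in the mean-square sense.

To control fluctuations and compressed states, let $S_j=N^{-1}\sum_i\langle(\nu_i/n_0)^j\rangle$. For any state, Eq.~(\ref{I2}) gives $\kappa\sum_i|n_i-\langle\nu_i\rangle|\le\langle H_c\rangle/N_*+C_kN\kappa^2N_*$. Equations~(\ref{I1}) and (\ref{I3}) with $p=0$ then imply
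\begin{equation}\label{moments}
[1+o(1)]\frac{\langle H\rangle}{N\kappa n_0}\ge\frac{\alpha-o(1)}2S_2-[1+o(1)]S_1-o(1).
\end{equation}
For the rest of this section we let $\kappa\to0$ with $N/N_*^2\to\infty$, which includes taking $N\to\infty$ first. In the ground state the left side of Eq.~(\ref{moments}) tends to $-1/2$, and $S_1\to1$ by Eq.~(\ref{density}). Hence $S_2\le1/\alpha+o(1)$, or
\begin{equation}
\frac1N\sum_i\left\langle\left(\frac{\nu_i}{n_0}-1\right)^2\right\rangle\le\frac1{k-2}+o(1).
\end{equation}
The density measured over many neighbors of a typical particle is thus sharply peaked at $n_0$.

Finally, let $e(n)$ be the infimum of the energy per particle over states of mean length $\langle z_N-z_1\rangle\le N/n$, and keep $x=n/n_0>0$ fixed. Since $\sum_i(z_{i+k}-z_i)\le k(z_N-z_1)$, Jensen's inequality gives $S_1\ge(1-1/k)(1-k/N)^2x$. Also $S_2\ge S_1^2$. Because $k$ is arbitrary, Eq.~(\ref{moments}) shows that
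\begin{equation}
\frac{e(n)}{\kappa n_0}\ge\inf_{y>x}\left(\frac{y^2}2-y\right)-o(1).
\end{equation}
The reverse inequality follows from Eq.~(\ref{upper}) with $\rho_1=\dots=\rho_{N-1}=yn_0$ and $y>x$. The gradient term of $\mathcal F$ is then $y^2n_0^2/4=o(N\kappa n_0)$. Therefore
\begin{equation}\label{eos}
\frac{e(n)}{\kappa n_0}\to
\begin{cases}
-\tfrac12, & x\le1,\\[2pt]
\tfrac12x^2-x, & x\ge1 .
\end{cases}
\end{equation}
For $n<n_0$ the energy is that of a free drop. It rises for $n>n_0$ and changes sign at $n=2n_0[1+o(1)]$.

The equilibrium line and the zero-energy line sketched in Fig.~3 of Ref.~\cite{Deuretzbacher13} thus end at the critical point as
\begin{equation}\label{lines}
n_{\rm eq}\,l_\perp\simeq\frac{\sqrt3\,I}{\pi}\,\frac{l_{\rm dd}-l_{\rm crit}}{l_\perp}\,\ln\frac{l_\perp}{l_{\rm dd}-l_{\rm crit}},\qquad n_{E=0}\simeq2n_{\rm eq}.
\end{equation}
The transition is continuous, but it does not follow the pure power law $(l_{\rm dd}-l_{\rm crit})^{1/\gamma}$ considered there. The exponent is $\gamma=1$, with a logarithmic factor.

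In terms of the dual bosonic coupling $g_{\rm 1D}^B=-2\kappa$, the ratio $E_N/(Ng_{\rm 1D}^Bn_{\rm eq})$ tends to $1/4$, as in the mean-field theory of Ref.~\cite{Pricoupenko18}. A decoupling approximation gives $2/9$ and describes numerical data for bosons at moderate coupling well~\cite{Morera21}, but this is not the limiting value in the present system.

\section{Experimental considerations}

Within the model~(\ref{H}), the statement~(\ref{threshold}) involves no approximation. The onset of self-binding is independent of the number of molecules in a tube, so an array of identical, decoupled tubes has a single threshold even if the tubes are unequally filled. For $^{23}$Na$^{40}$K with an induced moment of 1~D, Ref.~\cite{Deuretzbacher13} estimated that $\omega_\perp\gtrsim2\pi\times377$~Hz is sufficient for binding. This condition is now seen to be necessary as well.

Equations~(\ref{main}) and (\ref{lines}) are asymptotic laws, and their small parameter is only $1/\Lambda$. For example, $\kappa l_\perp=10^{-2}$ gives $N_*\approx1.6$. We therefore expect the zero-range energies to fail already for a few molecules, and corrections to the leading logarithm to be appreciable at accessible couplings.

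\section{Concluding remarks}

We have shown that quasi-1D dipolar fermions have no Borromean states, and we have determined the energy of every cluster and the density of the bulk liquid near the common threshold. Both results rest on the positivity of the three-body term in Eq.~(\ref{identity}). It excludes binding up to threshold, and just above threshold it stops the collapse at a density far below $1/l_\perp$. We have not calculated the corrections to the leading logarithm. Nor have we included virtual transverse excitations, which modify the pair potential and generate additional three-body forces. Whether the thresholds still coincide when these are included remains open.

\section*{\uppercase{Appendix: Proof of the three inequalities}}

Throughout, $\psi=J\phi$ is smooth and compactly supported. We write
\begin{equation}
F(s)=\frac1{s^2\sqrt{1+s}},\qquad \tau_i=r_iw_i+r_{i+1}w_{i+1}\le2,\qquad
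Q_i=\frac12\int J^2\sum_{j=i}^{i+2}(\partial_j\phi)^2+\langle w_iw_{i+1}\rangle ,
\end{equation}
so that $\sum_iQ_i\le3Q$.

\subsection{Three neighboring particles}

We first show that
\begin{equation}\label{hardy}
\langle F(R_i)\rangle+\langle\tau_i/s_i^2\rangle\le CQ_i .
\end{equation}
We suppress the index $i$ and put $a=r_i$, $b=r_{i+1}$. One has $\nabla\cdot[F(R)\xi]=-RF(R)/[2(1+R)]$. Also $\xi\cdot\nabla\ln J\le\tau$, because the two outer gaps contribute negatively. Integrating $\nabla\cdot(J^2F\xi\phi^2)$ and using $R^2F^2\le F$, we find
\begin{equation}
\left\langle F(R)\left[\frac R{2(1+R)}-2\tau\right]\right\rangle\le2\int J^2F\phi\,\xi\cdot\nabla\phi\le2\sqrt{2Q_i\langle F(R)\rangle}.
\end{equation}
By Eq.~(\ref{w}), there is a constant $M$ such that the square bracket is at least $1/4$ when $\min(a,b)\ge M$. When $\min(a,b)<M$, the bracket is at least $-4$, and $F(R)\le2/s^2\le Cw(a)w(b)$. It follows that $\langle F(R)\rangle\le CQ_i$.

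For the second term, let $Y=b\sqrt a/s^3$ for $s>1$ and $Y=0$ otherwise. The derivative $\partial_{i+1}=\partial_a-\partial_b$ leaves $s$ fixed, and for $s>1$
\begin{equation}
J^{-2}\partial_{i+1}(J^2Y)=\frac1{s^3}\left\{\frac b{2\sqrt a}-\sqrt a+2b\sqrt a\,[w(a)-w(b)]\right\}\ge\frac1{2\sqrt a\,s^2}-\frac7{2s^{5/2}} .
\end{equation}
In this region both $s^{-5/2}$ and $Y^2$ are at most $CF(R)$. Multiplying by $J^2\phi^2$ and integrating by parts therefore bounds the expectation value of $a^{-1/2}s^{-2}$, restricted to $s>1$, by $CQ_i$. The same holds with $a$ and $b$ interchanged. Now $aw(a)\le Ca^{-1/2}$, and for $s\le1$ we have $\tau/s^2\le Cw(a)w(b)$. This proves Eq.~(\ref{hardy}).

\subsection{Distant pairs and the excess attraction}

Let $j-i$ equal $2l$ or $2l+1$, with $l\ge1$. Then $z_j-z_i\ge s_i+s_{i+2}+\dots+s_{i+2l-2}$. The function $F$ is decreasing and convex, and $F(ls)\le F(s)/l^2$. Hence
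\begin{equation}
F(z_j-z_i)\le l^{-3}\left[F(s_i)+F(s_{i+2})+\dots+F(s_{i+2l-2})\right].
\end{equation}
For given $l$, each $F(s_i)$ occurs at most $2l$ times in the sum over pairs. With Eq.~(\ref{hardy}) this gives $\sum_{j\ge i+2}\langle F(z_j-z_i)\rangle\le CQ$.

The ratio $v/F$ is bounded, so $\langle V_{\rm far}\rangle\le CQ$. It also tends to zero at infinity. We can thus fix $M$ such that pairs with $z_j-z_i>M$ contribute at most $Q/2$ to $\lambda_c\langle V_{\rm far}\rangle$. To each remaining pair we assign the triple $(i,i+1,j)$. By Eq.~(\ref{W}), these pairs contribute at most $C\langle\mathcal W\rangle$. Equations~(\ref{identity}) and (\ref{Q}) now give $Q\le C\langle H_c\rangle+Q/2$, and so
\begin{equation}\label{coercive}
Q+\langle V_{\rm far}\rangle\le C\langle H_c\rangle .
\end{equation}

For neighboring pairs, define $\zeta(r)=f(r)^{-2}\int_0^r(v-2Iw)f^2\,dr'$. The integral over the whole half-line vanishes by Eq.~(\ref{w}), and $\zeta(0)=-I$. Hence $|\zeta|\le C/(1+r)$ and $\zeta^2\le Cw$. Integrating $\partial_{i+1}[J^2\zeta(r_i)\phi^2]$ gives
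\begin{equation}
\langle v(r_i)\rangle-In_i=2\langle\zeta(r_i)w_{i+1}\rangle-2\int J^2\zeta(r_i)\phi\,\partial_{i+1}\phi .
\end{equation}
We use $|\zeta|\le\epsilon+\zeta^2/\epsilon$ in the first term and the Cauchy--Schwarz inequality in the second. For any $\epsilon>0$,
\begin{equation}
\sum_i\langle v(r_i)\rangle\le(I+C\epsilon)\sum_in_i+CQ/\epsilon .
\end{equation}
Since $H=H_c-(\kappa/I)[\sum_iv(r_i)+V_{\rm far}]$, the choice $\epsilon=\sqrt\kappa$ and Eq.~(\ref{coercive}) prove Eq.~(\ref{I1}).

\subsection{Blocks of $k$ gaps}

Consider the block $r_i,\dots,r_{i+k-1}$, with $1\le i\le N-k$. Fix its length $L$ and all gaps outside it. The $k-1$ interior particles then range over a simplex. An overbar will denote the normalized average over this simplex with weight $\Omega=\prod_jf(r_j)^2$, where $j$ runs over the block. Let $K=\sum_{l=i+1}^{i+k-1}\overline{(\partial_l\phi)^2}$.

Let $X_j\ge0$ be the components of a vector field in the $k$ gap variables, homogeneous of degree $\delta$, and put $\sigma=\sum_jX_j$. The field $X_j-\sigma r_j/L$ preserves $L$. It acts as $\sum_lc_l\partial_l$, where $l$ runs over the interior particles and the $c_l$ are partial sums of its components, so that $|c_l|\le\sigma$. The divergence theorem gives
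\begin{equation}\label{block}
\overline{\phi^2\Big[\sum_j\frac{\partial X_j}{\partial r_j}+2\sum_jX_jw_j-\frac\sigma L\Big(k-1+\delta+2\sum_jr_jw_j\Big)\Big]}=-2\,\overline{\phi\sum_lc_l\partial_l\phi}.
\end{equation}
For the fields used below, $\Omega X$ is Lipschitz continuous and vanishes on the boundary. Equation~(\ref{block}) therefore holds for every $\phi$ that is smooth on the closed simplex.

First take $X_i=1$, with all other components zero. After integration over the fixed variables, Eq.~(\ref{block}) becomes
\begin{equation}
n_i-\langle\nu_i\rangle=2\sum_j\langle r_jw_j/L\rangle-2\int J^2\phi\sum_lc_l\partial_l\phi .
\end{equation}
Here $\langle r_jw_j/L\rangle^2\le\langle r_jw_j/L^2\rangle\le\langle\tau/s^2\rangle$, for any triple in the block that contains the gap $r_j$. Squaring, summing over blocks and using Eq.~(\ref{hardy}), we get $\sum_{i\le N-k}(n_i-\langle\nu_i\rangle)^2\le C_kQ$. There are fewer than $k$ remaining gaps. For these we use $\partial/\partial r_i=\sum_{l>i}\partial_l$, which gives $n_i=-2\int J^2\phi\sum_{l>i}\partial_l\phi$ and hence $n_i^2\le8kQ$. With Eq.~(\ref{coercive}), this proves Eq.~(\ref{I2}).

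Next let $a,b,c$ be three consecutive gaps $r_j,r_{j+1},r_{j+2}$ of the block, and let $T=a+b+c$. Take
\begin{equation}
X=\frac{(a,b,0)}{s_jT}+\frac{(a,b,c)}{T^2},
\end{equation}
with all other components zero. This field has $\delta=-1$, divergence $1/(s_jT)$, and $\sigma^2=4/T^2\le4/(s_jT)$. In Eq.~(\ref{block}) we drop the positive term $2\sum X w$, bound the round bracket by $3k$, and apply the Cauchy--Schwarz inequality. This bounds $\overline{\phi^2/(s_jT)}$ by $C_k(K+\overline{\phi^2}/L^2)$. Adding the mirror-image bound and using $T\le s_j+s_{j+1}$, we obtain
\begin{equation}\label{four}
\overline{\phi^2/(s_js_{j+1})}\le C_k\big(K+\overline{\phi^2}/L^2\big).
\end{equation}
For $N>k$, any three consecutive gaps lie in some block, so that
\begin{equation}\label{foursum}
\sum_j\langle1/(s_js_{j+1})\rangle\le C_k(Q+D).
\end{equation}

\subsection{A soft three-body potential}

For the triple $j,j+1,j+2$ with center $\bar z$, define
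\begin{equation}
\theta_j=\max\left\{\frac{\bar z-z_j}{\bar z-z_{j-1}},\frac{z_{j+2}-\bar z}{z_{j+3}-\bar z}\right\}\in[0,1),\qquad U_j=\frac{\theta_j}{R_j^2},
\end{equation}
with $z_0=-\infty$ and $z_{N+1}=+\infty$. When the triple is dilated about its center, $\theta_j$ grows in proportion to $R_j$, so $\xi^{(j)}\cdot\nabla\theta_j=\theta_j$. It reaches one when the triple touches a neighbor.

In the block that starts at $r_i$, consider $U=U_{i+1}$, whose three particles are all interior. The numerators in $\theta_j$ are at most $s_j$, and the denominators are at least $\frac23s_{j-1}$ and $\frac23s_{j+1}$. Hence $U\le C/(s_is_{i+1})+C/(s_{i+1}s_{i+2})$, and Eq.~(\ref{four}) holds also with $\overline{U\phi^2}$ on its left side. In particular $\overline U\le C_k/L^2$.

We need the precise size of $\overline U$ for large $L$. Suppose first that the weight $\Omega$ is replaced by one. For fixed center and neighbors, $\int UR\,dR=1$ along each ray of the triple, so integration over its two gaps gives $\sqrt3\times\pi/3$. Its center and the other interior particles form $k-3$ ordered points, with volume $L^{k-3}/(k-3)!$. The whole simplex has volume $L^{k-1}/(k-1)!$. The true weight is at most one and, after rescaling by $L$, tends to one pointwise. By Fatou's lemma,
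\begin{equation}\label{Ubar}
\liminf_{L\to\infty}L^2\,\overline U\ge\frac\pi{\sqrt3}(k-1)(k-2).
\end{equation}

We now use the weighted Payne--Weinberger inequality~\cite{Payne60,Ferone12}. It states that, for a positive log-concave weight on a bounded convex domain of diameter $d$, the variance of a function is at most $(d/\pi)^2$ times the mean square of its gradient. The weight $\Omega$ is log-concave because $f$ is concave. Therefore $\chi=\phi-\overline\phi$ obeys $\overline{\chi^2}\le C_kL^2K$. Applying Eq.~(\ref{four}) to $\chi$ gives $\overline{U\chi^2}\le C_kK$. By the triangle inequality,
\begin{equation}
\big(\overline U\;\overline{\phi^2}\big)^{1/2}\le\big(\overline{U\phi^2}\big)^{1/2}+\big(\overline{U\chi^2}\big)^{1/2}+\big(\overline U\;\overline{\chi^2}\big)^{1/2}\le\big(\overline{U\phi^2}\big)^{1/2}+C_kK^{1/2}.
\end{equation}
Together with Eq.~(\ref{Ubar}), this shows that for each $\epsilon>0$ there is a length $L_0(k,\epsilon)$ such that
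\begin{equation}\label{soft}
\overline{U\phi^2}\ge(1-\epsilon)\frac{\pi\alpha}{\sqrt3}\,\nu_i^2\,\overline{\phi^2}-C_{k,\epsilon}K\qquad(L\ge L_0).
\end{equation}

\subsection{Extraction of the repulsion}

For any locally Lipschitz vector field $G$ depending on the gaps, the inequality $|(\nabla-A)\psi-G\psi|^2\ge0$ and Eq.~(\ref{identity}) give
\begin{equation}\label{dual}
\langle H_c\rangle\ge\left\langle-\tfrac12\nabla\cdot G-G\cdot A-\tfrac12|G|^2\right\rangle .
\end{equation}
For a constant nonincreasing vector $p$,
\begin{equation}
-p\cdot A=\sum_{i<j}(p_i-p_j)\,w(z_j-z_i)\ge\sum_i(p_i-p_{i+1})w_i .
\end{equation}
If $N\le k$, then $D=0$, and the choice $G=p$ proves Eq.~(\ref{I3}). For $N>k$ we take
\begin{equation}
G=p+\sum_{j=1}^{N-2}G^{(j)},\qquad G^{(j)}=\frac{(1-\theta_j)\,\xi^{(j)}}{h(R_j)R_j^2},\qquad h(R)=h_0+\ln(1+R),\qquad h_0=\Lambda^{2/3}.
\end{equation}

For a single triple, with its index suppressed on the right,
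\begin{equation}
-\tfrac12\nabla\cdot G^{(j)}-\tfrac12|G^{(j)}|^2=\frac{U}{2h}+\frac{1-\theta}{2h^2R^2}\left(\theta-\frac1{1+R}\right)\ge\frac{U}{2h}-\frac{F(R)}{2h_0^2}.
\end{equation}
Each particle outside the triple contributes a decreasing sequence to $(A_j,A_{j+1},A_{j+2})$, because $w$ is decreasing. By Eq.~(\ref{signs}), it contributes negatively to $\xi^{(j)}\cdot A$. The pairs inside the triple contribute $\tau_j+s_jw(s_j)\le2\tau_j$. Hence $G^{(j)}\cdot A\le4\tau_j/(h_0s_j^2)$.

Among the cross terms in $|G|^2$, both $p\cdot G^{(j)}$ and $G^{(j)}\cdot G^{(j+2)}$ are nonpositive by Eq.~(\ref{signs}). The only others are $G^{(j)}\cdot G^{(j+1)}\le2/(h_0^2s_js_{j+1})$. We insert these bounds in Eq.~(\ref{dual}) and use Eqs.~(\ref{hardy}) and (\ref{foursum}):
\begin{equation}\label{last}
\langle H_c\rangle\ge\frac12\sum_i(p_i-p_{i+1})n_i-\frac12|p|^2+\sum_j\left\langle\frac{U_j}{2h(R_j)}\right\rangle-\frac{C_kQ}{h_0}-\frac{C_kD}{h_0^2}.
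\end{equation}

Since $U_j\ge0$, we may keep only the terms $j=i+1$ with $1\le i\le N-k$, and only configurations in which the corresponding block has $L_0\le L\le1/\kappa$. There Eq.~(\ref{soft}) applies and $h(R_j)\le h(1/\kappa)$. The omitted configurations contribute little to $D$: for $L<L_0$ we have $\nu_i^2\le C_{k,\epsilon}w_iw_{i+1}$ by Eq.~(\ref{w}), and for $L>1/\kappa$ we have $\nu_i^2\le k^2\kappa^2$. Therefore
\begin{equation}
\sum_j\left\langle\frac{U_j}{2h(R_j)}\right\rangle\ge\frac1{2h(1/\kappa)}\left[(1-\epsilon)\frac{\pi\alpha}{\sqrt3}D-C_{k,\epsilon}(Q+N\kappa^2)\right].
\end{equation}
Finally, $h(1/\kappa)=\Lambda[1+o(1)]$, $h_0^{-1}=o(1)$ and $h_0^{-2}=o(\beta)$, while $Q\le C\langle H_c\rangle$ by Eq.~(\ref{coercive}). Since $\epsilon$ is arbitrary, Eq.~(\ref{last}) yields Eq.~(\ref{I3}).

\end{document}
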